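# Efimov Resonances of a Three-State Fermi Gas at Arbitrary Negative Scattering Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the zero-range threshold problem for three distinguishable atoms of equal mass with three arbitrary negative scattering lengths, a case so far treated numerically. The coupled Skorniakov–Ter-Martirosian equations reduce exactly to one scalar equation. All Efimov resonances are located by a single mean of the three lengths. We prove that this mean is concave, lies between the harmonic and arithmetic means, and has a positive spectral representation. We obtain two-sided bounds on the resonance positions and a series for the recombination rate, both converging geometrically for every ratio of the lengths. For the excited-state resonance of $^6$Li, the first pair of bounds fixes the conversion from scattering lengths to $\kappa_*$ to about $\pm1\%$.

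---

Three particles with resonant short-range forces bind into a geometric tower of trimers [1]. At infinite scattering length, adjacent binding energies differ by a factor $e^{2\pi/s_0}\approx515$, where $s_0\approx1.00624$. One wavenumber $\kappa_*$ positions the tower, and a second parameter $\eta_*$ describes decay into deep dimers [2]. At negative scattering length, each trimer produces a recombination peak where it meets the three-atom threshold, as first seen in Cs [3].

Fermions in three internal states show the same effect, but with three different scattering lengths. In $^6$Li, ground-state features appear near 130 and 500 G [4]. Williams *et al.* [5] found an excited-state resonance near 895 G, where the lengths differ by a factor of three. They extracted $\kappa_*$ by solving coupled Skorniakov–Ter-Martirosian (STM) equations numerically [6,7]. They assigned the trimer by noting that its equal-length resonance value falls among the three actual lengths.

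In this Letter, we determine analytically how the three lengths combine. Let $a_j<0$ be the scattering length of the pair that excludes atom $j$. The threshold rate constant is

$$L_3=\frac{16\pi^2C\sinh2\eta_*}{\sin^2[s_0\ln(D\kappa_*a_r)]+\sinh^2\eta_*}\,\frac{\hbar w^2}{m}. \tag{1}$$

Here $C=4(4\pi-3\sqrt3)\coth\pi s_0=29.59$ and $D=0.6633$ are the known equal-length constants [10,11]. The length $a_r$ and the area $w$ depend only on the $a_j$, and reduce to $|a|$ and $a^2$ for equal lengths.

We prove that $a_r$ is increasing and concave in the $|a_j|$, and that $1/a_r$ is concave in the $1/|a_j|$. In particular,

$$a_H\le a_r\le a_A, \tag{2}$$

where $a_H$ and $a_A$ are the harmonic and arithmetic means of the $|a_j|$. More precisely, put $\epsilon_j=a_H/|a_j|-1$, with smallest and largest values $\epsilon_\mp$. Then

$$\frac{a_H}{a_r}=1-\int_{\epsilon_-}^{\epsilon_+}\frac{d\rho(u)}{1+u},\qquad d\rho\ge0. \tag{3}$$

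The moments of $\rho$ are explicit integrals, and they yield bounds that converge to $a_r$ for all negative lengths. A convergent series gives $w$.

Earlier exact threshold solutions involve a single finite scattering length [9–11], as does the recent expansion of the Efimov function about threshold [12]. For unequal lengths there are scaling laws [13] and heuristic averages [7,14]. The form of Eq. (1) reflects Efimov's radial law [1,2]. Ref. [6] used it, with numerically fitted coefficients, when two lengths are equal. The most accurate analysis of $^6$Li includes finite temperature but again solves three coupled equations numerically [8]. We borrow the Mellin method of Refs. [9,10] and the complex dilations of Ref. [15]. To our knowledge, the scalar reduction, Eqs. (2) and (3), and the convergent solution are new.

We start from the zero-energy equations of Ref. [6]. Let $b_j=1/|a_j|$, let $k$ be the spectator wavenumber, and set $p=\sqrt3k/2=e^x$ and $\partial=d/dx$. In terms of the amplitudes $\mathcal A_{ij}$ of that work, define $\phi_j=k^2(p+b_j)^{-1}\sum_ia_i\mathcal A_{ij}$. Its Eqs. (2) and (3) become

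$$\Big(1+\frac{b_j}{p}\Big)\phi_j-\lambda(\partial)\sum_{l\ne j}\phi_l=\frac1p\sum_{l\ne j}a_l, \tag{4}$$

$$L_3=-\frac{24\pi^2\hbar}{m}\lim_{p\to0}\frac1{p^2}\sum_j{\rm Im}\,\phi_j. \tag{5}$$

The operator $\lambda(\partial)$ is convolution with $\frac{2}{\sqrt3\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}$, and

$$\lambda(z)=\frac{4\sin(\pi z/6)}{\sqrt3\,z\cos(\pi z/2)}.$$

At large $p$, all $\phi_j\simeq c\sin(s_0x+\theta)$, where $\theta={\rm const}-s_0\ln\kappa_*-i\eta_*$. At small $p$, ${\rm Im}\,\phi_j=O(p^2)$.

Define $Q=1+1/\lambda$ and $R=1-3/Q=(1-2\lambda)/(1+\lambda)$. We use the standard facts [2,16] that, in the strip $|{\rm Re}\,z|<2$, $1+\lambda$ has no zeros and $1-2\lambda$ has only the simple zeros $\pm is_0$. On vertical lines, $1/Q$ decays as $e^{-\pi|{\rm Im}\,z|/3}$. Hence $Q(\partial)^{-1}$ is convolution with a real, even kernel $K(x)$. This kernel is analytic for $|{\rm Im}\,x|<\pi/3$, and is $O(e^{-\gamma|{\rm Re}\,x|})$ on closed substrips for every $\gamma<2$.

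To decouple Eq. (4), we use the transform $\hat\phi(z)=\int\phi\,p^{-z}dx$, under which division by $p$ shifts $z$ to $z+1$. For an even meromorphic $f$ that is positive on the imaginary axis and behaves there at most as a power, let

$$U_f(z)=\exp\Big[-\int_0^\infty\frac{\ln f(is)\,\sin2\pi z}{\cosh2\pi s-\cos2\pi z}\,ds\Big],\qquad 0<{\rm Re}\,z<1. \tag{6}$$

By the Plemelj formula, the boundary values at $is$ and $1+is$ have the same phase and have moduli $f(is)^{-1/2}$ and $f(is)^{1/2}$. Thus $U_f(z+1)=f(z)U_f(z)$, which continues $U_f$ outside the strip. Also $|U_f|=1$ on ${\rm Re}\,z=1/2$.

Take $U=U_{1+\lambda}$. It is analytic and zero-free for $-1<{\rm Re}\,z<2$, bounded above and below on closed substrips, and has a simple pole at $z=2$. Substitute $\hat\phi_j=U\hat g_j$ into the homogeneous form of Eq. (4) and divide by $(1+\lambda)U$. The result is

$$\hat g_j(z)+b_j\hat g_j(z+1)=Q(z)^{-1}\sum_l\hat g_l(z).$$

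The right side does not depend on $j$. Calling it $\hat\chi$, we have $g_j=\chi\,p/(p+b_j)$, and the three equations become one:

$$\chi=K*(W\chi),\qquad W=\sum_{j=1}^3\frac{p}{p+b_j}. \tag{7}$$

Every step is reversible. Since $W\to3$ at large $p$, shifting the contour to ${\rm Re}\,z=-1/2$ crosses only the poles $\pm is_0$. Therefore $\chi$ lies in the space $X$ of functions

$$\chi=\Theta(p-1)\,(A_+p^{is_0}+A_-p^{-is_0})+r,\qquad r\in L^2(dp),$$

where $\Theta$ is the step function. Conversely, since $W=O(p)$ at small $p$, iterating Eq. (7) shows that any solution in $X$ is $O(p^\gamma)$ there for every $\gamma<2$.

The Efimov amplitudes of each $\phi_j$ are $U(\pm is_0)A_\pm$. The pole of $U$ at $z=2$ gives

$$\lim_{p\to0}p^{-2}\sum_j\phi_j\;\propto\;N=\int p^{-2}W\chi\,dx. \tag{8}$$

Neither $U(\pm is_0)$ nor the constant in Eq. (8) depends on the $b_j$.

For equal lengths, $b_j=1$, Eq. (7) can be solved and inverted explicitly. Write $P=p/(1+p)$ and $g=P\chi$. The equation $\chi-3K*(P\chi)=F$ becomes $\hat g(z+1)+R(z)\hat g(z)=\hat F(z)$. For $F=0$ it is solved by

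$$G_0(z)=\Gamma(z+is_0)\Gamma(z-is_0)\,U_f(z),\qquad f=-\frac{R(z)}{z^2+s_0^2}. \tag{9}$$

We denote the corresponding functions of $p$ by $g_0$ and $\chi_0=(1+1/p)g_0$.

Next put $Y(z)=G_0(z)\sin\pi(z+is_0)$, so that $Y(z+1)=R(z)Y(z)$. In the strip $|{\rm Re}\,z|\le1/2$, the only pole of $Y$ is at $is_0$, and $|Y|$ is bounded above and below on both edges. For $F\in L^2(dp)$, define

$$\hat g(z)=\frac{Y(z)}{2i}\int_{{\rm Re}\,z'=-1/2}\frac{\hat F(z')\,dz'}{Y(z'+1)\sin\pi(z-z')}. \tag{10}$$

The boundary values of $\hat g$ on the two edges are square integrable and, by the Plemelj formula, obey the inhomogeneous recurrence. Inverting on ${\rm Re}\,z=1/2$ gives a solution $\chi=(1+1/p)g$ in $X$ with $A_-=0$.

We now allow complex $b_j=|b_j|e^{i\alpha_j}$ in the domain

$$\Omega:\quad|\alpha_j|<\pi,\qquad|\alpha_j-\alpha_l|<\pi .$$

This domain is convex in the variables $\ln b_j$, hence simply connected. Two properties of Eq. (7) control its solutions throughout $\Omega$.

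The first is a flux identity. Multiply Eq. (7) by $\overline{W\chi}$, integrate over $x<x_0$, and take the imaginary part. The part of the double integral with both arguments below $x_0$ is real. As $x_0\to\infty$, the rest involves only the Efimov waves, whose cross terms are also real. With $q=dQ(is)/ds|_{s_0}>0$, we have $\int_0^\infty xK(x)\sin(s_0x)\,dx=q/18$, and therefore

$$\frac q2\,\big(|A_+|^2-|A_-|^2\big)=-\int{\rm Im}\,W\,|\chi|^2\,dx. \tag{11}$$

For a nonzero solution, the right side is positive if all $\alpha_j>0$ and negative if all $\alpha_j<0$.

The second is covariance under complex dilations. Because $K$ is analytic, Eq. (7) continues $\chi$ to $|{\rm Im}\,x|<\pi/3$, and the shifted function stays in $X$. A contour shift then shows that $\chi(x-\tau)$ solves Eq. (7) for $e^\tau b$, with amplitudes $A_\pm e^{\mp is_0\tau}$. No pole of $W$ is crossed while $e^\tau b$ remains in $\Omega$, so the step can be repeated. Every point of $\Omega$ can be rotated in this way to make all $\alpha_j$ positive, or all negative.

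It follows that neither amplitude of a nonzero solution can vanish. If $A_+=0$, rotate to positive $\alpha_j$, and the two sides of Eq. (11) cannot agree. If $A_-=0$, rotate to negative $\alpha_j$ and argue in the same way.

This also settles existence and uniqueness. Consider $1-K*W$ as a map from the subspace $A_-=0$ to $L^2(dp)$. We have just shown that it is injective. At $b_j=1$ it is onto, by Eq. (10). For other $b$ it differs from that case by a compact operator, since $|W-3P|\le{\rm const}\times\min(p,1/p)$. By the Fredholm alternative it is invertible on all of $\Omega$, and its inverse is analytic in $b$.

Equation (7) therefore has exactly one solution with $A_-=1$. Its amplitude $S(b)=A_+$ is analytic and has no zeros on $\Omega$. For positive $b_j$, Eq. (11) gives $|S|=1$. We may thus define

$$\ln b_r=\frac{i}{2s_0}\ln\frac{S(b)}{S(1,1,1)},\qquad b_r(1,1,1)=1,\qquad a_r=1/b_r.$$

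Covariance gives $b_r(e^\tau b)=e^\tau b_r(b)$. Moreover $\arg b_r=\ln|S|/2s_0$, which is positive when all $\alpha_j>0$ and negative when all $\alpha_j<0$. Rotating until the smallest or the largest $\alpha_j$ approaches zero, we obtain the central inequality

$$\min_j\alpha_j\le\arg b_r\le\max_j\alpha_j. \tag{12}$$

In two variables, this property characterizes the operator means of Kubo and Ando [17].

To obtain Eq. (1), rescale the solution so that $\chi\simeq\sin[s_0\ln(p/b_r)+\delta_0]$, where $S(1,1,1)=-e^{2i\delta_0}$. Define $w=N(b)/N(1,1,1)$. This is analytic on $\Omega$, since iteration of Eq. (7) expresses $N$ as a bounded functional on $X$.

For positive $b_j$, the corresponding homogeneous solution $\phi^h_j$ is real. At large $p$ it is a fixed multiple of $\sin(s_0x+\delta)$, with $\delta=s_0\ln a_r+{\rm const}$. Multiply Eq. (4) by $\phi_j^h$, sum over $j$, and integrate over $x$. The operator is symmetric, so the left side leaves only a boundary term proportional to $c\sin(\theta-\delta)$. The right side is $\sum_la_l\sum_{j\ne l}\int\phi_j^h\,dp/p^2$. It is proportional to $N$, because the homogeneous equation at $p\to0$ reads

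$$b_l\lim_{p\to0}\frac{\phi^h_l}{p^2}=\frac4{\sqrt3\pi}\sum_{j\ne l}\int\phi_j^h\,\frac{dp}{p^2}.$$

Thus $c\sin(\theta-\delta)$ is real and proportional to $N$. Now ${\rm Im}\,\phi_j$ solves the homogeneous equation, so it is a multiple of $\phi^h_j$. Its large-$p$ form shows that this multiple is proportional to $N\,{\rm Im}\cot(\theta-\delta)$. Equation (5) then gives $L_3\propto N^2\,{\rm Im}\cot(\theta-\delta)$. No proportionality constant depends on the $a_j$, so the equal-length case fixes them, and Eq. (1) follows.

We turn to the consequences of Eq. (12). Take positive $b_j$ and any real numbers $e_j$, and let $h(t)$ be $b_r$ evaluated at $b_j(1+te_j)$. For ${\rm Im}\,t<0$, each $\arg(1+te_j)$ lies between $\arg t$ and $\arg t+\pi$. By Eq. (12), so does $\arg h$.

Hence $v\,h(1/v)$ maps the upper half $v$-plane into itself. It is real and analytic for real $v\notin-I$, where $I$ is the smallest interval containing $0$ and the $e_j$. At infinity it behaves as $h(0)v+h'(0)+O(1/v)$. Nevanlinna's representation theorem [18] then gives

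$$h(t)=h(0)+h'(0)\,t-t^2\int_I\frac{d\rho(u)}{1+ut},\qquad d\rho\ge0. \tag{13}$$

So $h''(0)\le0$ at every point and in every direction, which proves that $1/a_r$ is concave in the $1/|a_j|$. Equation (12) is unchanged under $b\to1/b$, so $a_r$ is also concave in the $|a_j|$. If only one $b_j$ is moved into the upper half-plane, Eq. (11) gives $\arg b_r>0$, so $b_r$ increases with that $b_j$.

At equal lengths, symmetry and homogeneity make each partial derivative equal to $1/3$. The two tangent planes there give Eq. (2). Finally, use units $a_H=1$ and take $b_j=1$ and $e_j=\epsilon_j$. Then $h'(0)=0$, and $t=1$ gives Eq. (3).

The moments $\rho_n=\int u^nd\rho$ are, up to sign, the Taylor coefficients of $h$. Along this path,

$$W-3P=3P\sum_{n\ge2}\sigma_n(-ty)^n,\qquad y=\frac1{1+p},\qquad\sigma_n=\frac13\sum_j\epsilon_j^n. \tag{14}$$

Insert Eq. (14) into Eq. (7) and apply Eq. (10) order by order, starting from $\chi_0$. Each Taylor coefficient of $S$ and $N$, and hence of $h$ and $w$, is then a finite combination of explicit integrals.

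The first $2n$ moments determine two quadrature rules for Eq. (3), the $n$-point Gauss rule and the $(n+1)$-point Lobatto rule. All even derivatives of $1/(1+u)$ are positive, so the first rule is a lower bound on the integral and the second is an upper bound. Both have nonnegative weights of total mass $\rho_0$ and are exact through degree $2n-1$. Their difference is therefore at most $2\rho_0$ times the error of the best polynomial approximation of that degree. Chebyshev's formula for this error [18] gives

$$\text{upper}-\text{lower}\le\rho_0\,\frac{a_{\max}-a_{\min}}{a_H}\,\zeta^{2n-1},\qquad\zeta=\frac{\sqrt{a_{\max}}-\sqrt{a_{\min}}}{\sqrt{a_{\max}}+\sqrt{a_{\min}}}<1. \tag{15}$$

Here $a_{\max}$ and $a_{\min}$ are the largest and smallest $|a_j|$.

The function $w(t)$ is analytic in the plane cut along $t\le-1/\epsilon_+$ and $t\ge-1/\epsilon_-$. The variable

$$\xi=\frac{\sqrt{1+\epsilon_+t}-\sqrt{1+\epsilon_-t}}{\sqrt{1+\epsilon_+t}+\sqrt{1+\epsilon_-t}}$$

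maps this region onto the unit disk and sends $t=1$ to $\zeta$. Re-expanded in $\xi$, the series for $w$ converges geometrically, with ratio at most $\zeta$. Together with Eq. (15), this determines $L_3$ for all negative scattering lengths.

The lowest bounds need only two universal numbers. By Green's identity, a small change $\delta W$ shifts the phase by a fixed multiple of $\int\chi_0^2\,\delta W\,dx$. A common change $\delta b$ of all $b_j$ fixes the multiple, since it gives $\delta W=-3Py\,\delta b$ and $\delta b_r=\delta b$. Because Eq. (14) begins at order $t^2$, first-order theory is exact through $t^3$. Thus

$$\rho_0=\langle y\rangle\sigma_2,\qquad\rho_1=\langle y^2\rangle\sigma_3,$$

where the average uses the normalized weight $g_0^2\,dx/p$. The $n=1$ bounds are

$$\frac{\rho_0^2}{\rho_0+\rho_1}\;\le\;1-\frac{a_H}{a_r}\;\le\;\frac{\rho_0(1+\epsilon_-+\epsilon_+)-\rho_1}{(1+\epsilon_-)(1+\epsilon_+)}. \tag{16}$$

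We evaluated the two averages by hand with the trapezoidal rule. The resulting decimals are estimates, and none of the proofs depends on them. On $z=1/2+is$, Eq. (9) gives $|G_0|^2=2\pi^2/(\cosh2\pi s+\cosh2\pi s_0)$. With step $2s_0/5$, the phases at the first six positive nodes are $-0.270$, $-0.790$, $-1.592$, $-2.129$, $-2.389$ and $-2.523$. Fourier inversion gives the following weights, with a remainder of $0.0013$ at larger $x$.

| $x/1.301$ | −2 | −1 | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|---|---|
| weight | 0.00015 | 0.0130 | 0.2507 | 0.5926 | 0.1177 | 0.0091 | 0.0154 |

Hence $\langle y\rangle=0.271$ and $\langle y^2\rangle=0.099$. The same weights give $\langle1/p\rangle=0.471$. As a check, Parseval's theorem on ${\rm Re}\,z=1$ gives this average without using any phases:

$$\langle1/p\rangle=-\frac1{s_0}\int_0^\infty\Pi(s)R(is)\,ds=0.471,\qquad\Pi(s)=\frac{\sinh2\pi s_0}{\cosh2\pi s_0-\cosh2\pi s}.$$

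The reduction can also be tested against published numerics in the limit $|a_1|\gg|a_2|=|a_3|$, which we treat by asymptotic matching. Set $b_2=b_3=1$. For $p\gg b_1$ we have $W=1+2P$. The recurrence for $P\chi$ then has $R$ replaced by $(1+\lambda)R$, so its solution is $UG_0$. The phase of $U(is_0)$ gives the principal-value integral

$$\ln\frac{a_r}{|a_2|}=\frac1{s_0}\,{\rm P}\!\!\int_0^\infty\Pi(s)\ln[1+\lambda(is)]\,ds=0.672. \tag{17}$$

The pole of $UG_0$ at $z=2$ gives $\chi\simeq\beta p$ for $b_1\ll p\ll1$, with $\beta=8U(1)G_0(1)/(\sqrt3\pi)$. For $p\ll1$ we have $W=p/(p+b_1)$. There the transform $G_1$ of $W\chi$ obeys $b_1G_1(z+1)=-G_1(z)/[1+\lambda(z)]$, and matching requires $G_1\simeq\beta/(z-1)$ near $z=1$. Hence $N\simeq G_1(2)=2U(1)G_0(1)/b_1$, compared with $N=6G_0(1)$ for equal lengths. We divide by $|U(is_0)|=\sqrt{2/3}$ to restore the normalization and use $U(1)^2=1+\lambda(0)$. This gives

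$$w^2\simeq\frac16\Big(1+\frac{2\pi}{3\sqrt3}\Big)a_1^2a_2^2. \tag{18}$$

Thus $Da_r/|a_2|=1.299$ and $Cw^2/(a_1a_2)^2=10.89$. The numerical values in Ref. [6] are $1.30(1)$ and $10.88(2)$.

We now apply these results to $^6$Li. The most accurate analysis [8] places the zero-temperature resonance at 891 G, where the three lengths are $-8671$, $-5728$ and $-2866$ Bohr radii $a_0$. For these values,

$$a_H=4696\,a_0,\quad\epsilon_-=-0.458,\quad\epsilon_+=0.639,\quad\sigma_2=0.2168,\quad\sigma_3=0.0527.$$

Equation (16), rounded outward, gives

$$4960\,a_0<a_r<5070\,a_0.$$

The lengths quoted in Ref. [5] lead to the same rounded interval. The geometric mean, $5221\,a_0$, lies outside it. The excited-state condition $D\kappa_*a_r=e^{\pi/s_0}$ then gives $6.74<10^3\kappa_*a_0<6.90$, before experimental uncertainties are included. This agrees with the fitted values $6.9(2)$ [5] and $6.78(6)$ [8]. Since $\zeta=0.27$, Eq. (15) guarantees that the next two pairs of bounds have relative widths below $0.2\%$ and $0.02\%$. We have not evaluated them.

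Some conclusions require no numbers at all. Equation (2) proves the rule used in Ref. [5] to assign the trimer, since $a_r$ always lies among the three $|a_j|$. Monotonicity implies that each trimer crosses threshold at most once in any field sweep that decreases all three $|a_j|$. Concavity implies that every resonance surface $D\kappa_*a_r=e^{n\pi/s_0}$ bounds a convex region in the space of the $1/|a_j|$. The variational principle gives such convexity only for a lowest state, whereas here it holds for every excited trimer as well.

Finally, our results hold for equal masses, zero range, zero temperature and negative scattering lengths. Within that setting they give a convergent solution with proven error bounds on the resonance positions. They do not supersede the measured $\kappa_*$ of Ref. [8], whose extraction from the data also requires thermal averaging.

---

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970); Sov. J. Nucl. Phys. **29**, 546 (1979).

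[2] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[3] T. Kraemer *et al.*, Nature **440**, 315 (2006).

[4] T. B. Ottenstein *et al.*, Phys. Rev. Lett. **101**, 203202 (2008); J. H. Huckans *et al.*, *ibid.* **102**, 165302 (2009).

[5] J. R. Williams, E. L. Hazlett, J. H. Huckans, R. W. Stites, Y. Zhang, and K. M. O'Hara, arXiv:0908.0789.

[6] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, arXiv:0811.3578.

[7] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, arXiv:0908.4046.

[8] B. Huang, K. M. O'Hara, R. Grimm, J. M. Hutson, and D. S. Petrov, arXiv:1408.5258.

[9] J. H. Macek, S. Yu. Ovchinnikov, and G. Gasaneo, Phys. Rev. A **73**, 032704 (2006).

[10] A. O. Gogolin, C. Mora, and R. Egger, arXiv:0802.0549; C. Mora, A. O. Gogolin, and R. Egger, C. R. Physique **12**, 27 (2011).

[11] K. Helfrich, H.-W. Hammer, and D. S. Petrov, arXiv:1001.4371; D. S. Petrov, arXiv:1206.5752.

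[12] Z. Wang, arXiv:2612.35019.

[13] J. P. D'Incao and B. D. Esry, arXiv:0905.0772.

[14] A. N. Wenz *et al.*, arXiv:0906.4378.

[15] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971); E. Balslev and J. M. Combes, *ibid.* **22**, 280 (1971).

[16] F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[17] F. Kubo and T. Ando, Math. Ann. **246**, 205 (1980).

[18] N. I. Akhiezer, *The Classical Moment Problem* (Oliver & Boyd, 1965); *Theory of Approximation* (Ungar, 1956). The best uniform error for $1/(x-a)$ on $[-1,1]$ by polynomials of degree $n$, with $a>1$, is $(a-\sqrt{a^2-1})^n/(a^2-1)$.
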